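\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hypertexnames=false]{hyperref}
\usepackage{thmtools,thm-restate}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{claim}{Claim}
\newcommand{\df}{\operatorname{df}}
\newcommand{\ph}{\overline{\varphi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Edge-chromatic Critical Graphs with Few Vertices of Maximum Degree Are Overfull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract.}
Vizing's Adjacency Lemma guarantees $2n/\Delta$ vertices of maximum degree in a $\Delta$-critical graph of order $n$. We prove that there are at least $cn$ of them, for an absolute constant $c>0$, unless the graph is overfull. No relation between $n$, $\Delta$ and the minimum degree is assumed. Consequently, the conclusion of the Overfull Conjecture holds, at every order and density, for all graphs in which each nonempty set $S$ of vertices of maximum degree dominates more than $|S|/c$ vertices.

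\section{Introduction}

Graphs are finite and simple; multigraphs may have parallel edges but no loops. A \emph{$k$-coloring} is a proper edge coloring with colors $1,\dots,k$, the set of $k$-colorings of $G$ is $\mathcal{C}^k(G)$, and the chromatic index is $\chi'(G)$. By Vizing's Theorem \cite{V64}, a graph of maximum degree $\Delta$ has chromatic index $\Delta$ (\emph{class 1}) or $\Delta+1$ (\emph{class 2}). A class 2 graph is \emph{$\Delta$-critical} if all its proper subgraphs have $\Delta$-colorings. A graph of order $n$ and maximum degree $\Delta$ is \emph{overfull} if it has more than $\Delta\lfloor n/2\rfloor$ edges. A \emph{$\Delta$-vertex} is a vertex of degree $\Delta$.

For a coloring $\varphi$ and a vertex $v$, let $\varphi(v)$ and $\ph(v)$ be the sets of colors \emph{present} and \emph{missing} at $v$. A vertex set is \emph{elementary} if no color is missing at two of its vertices. Other terminology is taken from \cite{SSTF}.

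Deciding the class of a graph is NP-complete \cite{Holyer}. Chetwynd and Hilton \cite{CH86} predicted that dense graphs are class 2 only for the obvious reason.

\begin{conj}[Overfull Conjecture]
Every class 2 graph of order $n$ and maximum degree $\Delta>n/3$ has an overfull subgraph of maximum degree $\Delta$.
\end{conj}

Chen, Folz and Shan \cite{CFS} recently proved this for large $n$. They showed that the true threshold is about $n/4$, so the maximum degree alone cannot take the statement further.

A second line of work restricts the $\Delta$-vertices instead. Vizing \cite{V65} showed that every vertex of a $\Delta$-critical graph is adjacent to two $\Delta$-vertices, which gives at least $2n/\Delta$ of them. Fournier \cite{Fournier} showed that a graph is class 1 if its $\Delta$-vertices induce a forest. Cao, Chen, Jing and Shan \cite{Core} proved the Core Conjecture of Hilton and Zhao, which treats the case where they induce a graph of maximum degree at most two. Dense graphs with few $\Delta$-vertices were studied by Chetwynd and Hilton \cite{CH90} and by Niessen and Volkmann \cite{NV}. These results raise a basic question: how few $\Delta$-vertices can a critical graph have without being overfull? We answer it up to a constant factor.

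\begin{restatable}[Main Theorem]{thm}{mainthm}\label{main}
There is an absolute constant $c>0$ such that every $\Delta$-critical graph of order $n$ with fewer than $cn$ vertices of degree $\Delta$ is overfull.
\end{restatable}

The overfull graphs are real exceptions. For even $\Delta$, deleting a matching of size $\Delta/2-1$ from $K_{\Delta+1}$ leaves a $\Delta$-critical graph \cite{Plantholt} with three $\Delta$-vertices. An overfull graph has at most $\Delta-2$ vertices of degree less than $\Delta$, so every exception has fewer than $\Delta/(1-c)$ vertices.

Theorem \ref{main} gives the conclusion of the Overfull Conjecture under a Hall-type condition. Write $N[S]$ for the set of vertices that lie in $S$ or have a neighbor in $S$.

\begin{restatable}{thm}{hallthm}\label{hall}
There is an absolute constant $C$ with the following property. Let $G$ be a graph of maximum degree $\Delta$ in which $|N[S]|>C|S|$ for every nonempty set $S$ of $\Delta$-vertices. Then $G$ is class 2 if and only if it has an overfull subgraph of maximum degree $\Delta$.
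\end{restatable}

For instance, it suffices that each $\Delta$-vertex can be assigned $\lceil C\rceil$ neighbors of smaller degree, with no vertex assigned twice. All its other neighbors may be $\Delta$-vertices.

Vizing \cite{V68} conjectured that $\Delta$-critical graphs have average degree at least $\Delta-1+3/n$, and the example above attains this bound. By Theorem \ref{main}, its degree pattern, with almost all degrees equal to $\Delta-1$, cannot occur once $n\geq 2\Delta$. We do not prove Vizing's conjecture, and our constant $c$ is very small.

The proof has two parts. In the first we grow a set that is elementary in \emph{every} coloring, and we pay for each round of growth by deleting one color class. As in the work of Tashkinov \cite{Tash} and in the proof of the Goldberg--Seymour Conjecture \cite{CJZ}, growth comes from a color that is repeated on the boundary of the set. No tree has to be preserved, however, and no $(\Delta+1)$st color is needed. This part shows that a critical graph with few $\Delta$-vertices contains many disjoint near-cliques. In the second part we show that each near-clique accounts for $\Omega(\Delta)$ vertices of degree $\Delta$. Here we use the palette theorem of \cite{CFS} and the short broom theorem of Chen and Cao \cite{broom}.

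\section{Proof of the Main Theorem}

\subsection{Definitions and Preliminary Results}

An \emph{$(\alpha,\beta)$-chain} is a component of the subgraph formed by the edges colored $\alpha$ or $\beta$. Two vertices are \emph{$(\alpha,\beta)$-linked} if they lie on the same chain. If exactly one of $\alpha,\beta$ is present at $v$, then $v$ is an end of a chain, and the \emph{$(\alpha,\beta)$-swap at $v$} interchanges the two colors on that chain.

Let $G$ have maximum degree $\Delta$ and let $S\subseteq V(G)$. We write $e(S)$ for the number of edges inside $S$, $e(S,T)$ for the number between disjoint sets $S$ and $T$, and $\partial S$ for the set of edges of $G$ with exactly one end in $S$. Put
\[
\df(S)=\sum_{v\in S}(\Delta-d_G(v)),\qquad \lambda(S)=\Delta|S|-2e(S)=\df(S)+|\partial S|.
\]
We call $\df(S)$ the \emph{deficiency} of $S$ in $G$. Removing one vertex from $S$ raises $\lambda$ by at most $\Delta$.

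\begin{lem}[\cite{V65}]\label{VAL}
Every vertex of a $\Delta$-critical graph is adjacent to at least two $\Delta$-vertices.
\end{lem}

\begin{lem}[\cite{SSTF}, Theorem 2.1]\label{fan}
Let $H$ be a multigraph of maximum degree at most $k$ that has no $k$-coloring, and let $\varphi\in\mathcal{C}^k(H-xy)$ for an edge $xy$.
\begin{itemize}
\item[(a)] The set consisting of $x$, $y$ and all vertices joined to $y$ by an edge with a color in $\ph(x)$ is elementary.
\item[(b)] The vertices $x$ and $y$ are $(\alpha,\beta)$-linked for all $\alpha\in\ph(x)$ and $\beta\in\ph(y)$.
\end{itemize}
\end{lem}

We need the short broom theorem only for two leaves.

\begin{lem}[\cite{broom}, Theorem 1]\label{broomlem}
Let $H$ be a $k$-critical graph and $\varphi\in\mathcal{C}^k(H-xy)$ for an edge $xy$. Suppose that $x,y,z,u,u'$ are distinct and that $yz,zu,zu'$ are edges with colors in $\ph(x)$. Then at least one of $u,u'$ misses no color of $\ph(x)$.
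\end{lem}

\begin{lem}[\cite{CC}, Theorem 3]\label{avg}
For every $\xi>0$, each $\Delta$-critical graph with $\Delta$ sufficiently large has average degree at least $(1-\xi)\Delta$.
\end{lem}

The next lemma is the ordinary case of the palette theorem, for walks of length three.

\begin{lem}[\cite{CFS}, Theorem 2.3]\label{palette}
There are $\eta_0>0$ and $m_0$ with the following property. Let $H$ be a graph of order $m\geq m_0$ with at least $m^2/4$ walks of length three between any two vertices, equal or not. Let $\Delta$ be a positive integer, and for each vertex $v$ let $\mathcal{P}(v)\subseteq\{1,\dots,\Delta\}$ satisfy $|\mathcal{P}(v)|=d_H(v)\geq\Delta-\eta_0m$. Suppose that each color lies in an even number of these sets and is absent from at most $\eta_0m$ of them. Then $H$ has a $\Delta$-coloring $\varphi$ with $\varphi(v)=\mathcal{P}(v)$ for all $v$.
\end{lem}

\subsection{Subdivided Brooms}

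The following lemma is a variant of the fork lemmas in \cite{CC,CCJS,broom}, and the swaps in its proof are modeled on theirs. We need it for multigraphs in which only one edge is known to be critical.

\begin{lem}\label{fork}
Let $H$ be a multigraph of maximum degree at most $k$ and $\varphi\in\mathcal{C}^k(H-xy)$ for an edge $xy$. Let $x,y,z,u_1,\dots,u_{21},t_1,\dots,t_{21}$ be distinct, and let $yz$, $zu_i$, $u_it_i$ $(1\leq i\leq21)$ be edges with colors in $\ph(x)$. Suppose that $40$ colors appear on none of these edges and are missing at $x$ and at every $t_i$. Then $H$ has a $k$-coloring.
\end{lem}

\begin{proof}
Suppose not. Let $\alpha=\varphi(yz)$ and $\beta\in\ph(y)$. Every swap below is made at some $t_i$ with two colors of $\ph(x)\cup\{\beta\}$, and $\alpha$ is only swapped with $\beta$. By Lemma \ref{fan}(b), a swapped chain that involves $\beta$ avoids $x$ and $y$. Hence $\ph(x)$ never changes, $y$ always misses $\beta$, and $yz$ keeps the color $\alpha$.

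Call one of the $40$ colors \emph{new} until it is used in a swap. To \emph{clear} $t_i$, take two new colors $\tau,\tau'$ and make the $(\beta,\tau)$-, $(\alpha,\beta)$- and $(\beta,\tau')$-swaps at $t_i$ in this order, skipping a swap whose first color is already missing there. Afterwards $t_i$ misses $\alpha$ and $\beta$.

We now describe how to \emph{process} one path $zut=zu_it_i$. First clear $t$, and let $\gamma$ be the color of $zu$. If $\gamma$ is present at $t$, make the $(\gamma,\beta)$-swap at $t$. If this recolors $zu$ with $\beta$, make the $(\alpha,\beta)$-swap at $t$; it does not affect $zu$, which lies on the chain from $y$. In all cases $t$ now misses the color of $zu$, which we again call $\gamma$.

If $\gamma\neq\beta$, clear $t$ once more. If $\gamma=\beta$, then $ut$ is not colored $\alpha$, since otherwise $yzut$ is an $(\alpha,\beta)$-chain, contrary to Lemma \ref{fan}(b). Either way the color $\delta$ of $ut$ is neither $\alpha$ nor $\beta$. Take new colors $\gamma_i,\delta_i$ and make the $(\delta,\gamma_i)$-, $(\gamma,\gamma_i)$- and $(\gamma,\delta_i)$-swaps at $t$. Now $zu$ has color $\gamma_i$, $ut$ has color $\delta_i$, and $t$ misses $\gamma_i$.

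Another vertex $t_j$ can have acquired $\gamma_i$ or $\delta_i$ only as the other end of one of the last three chains. Also, at most one edge $zu_j$ has color $\delta_i$. Discard the unprocessed paths affected in either way; there are at most four. Processing a surviving path then never involves $\gamma_i$ or $\delta_i$.

We can therefore process five paths. The two final colors of the fifth are present at no more than three of the four earlier vertices $t_j$. After renumbering, we have two processed paths such that, for $i=1,2$, the only color of $\{\gamma_1,\gamma_2,\delta_1,\delta_2\}$ present at $t_i$ is $\delta_i$. Clear $t_1$ and $t_2$ together, using the same $\tau,\tau'$ and finishing each of the three stages at both vertices before starting the next. In total we have used at most $32$ new colors.

Let $H'$ consist of $xy$ and the edges colored $\alpha,\beta,\gamma_1,\gamma_2,\delta_1$ or $\delta_2$, other than $u_1t_1$ and $u_2t_2$. In $H'$ the vertices $t_1,t_2$ are isolated and $u_1,u_2$ have degree at most five. A $6$-coloring of $H'$ would thus extend to $u_1t_1$ and $u_2t_2$ and give a $k$-coloring of $H$. So $H'$ has no $6$-coloring.

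Replace each edge $pq$ of $H'$ other than $xy,yz,zu_1,zu_2$ by a new copy of $K_{6,6}-p'q'$ and the edges $pp',qq'$. These two edges have equal colors in every $6$-coloring, and any color can occur on them. We obtain a simple graph with no $6$-coloring, and our coloring extends to all its edges except $xy$. A minimal subgraph with no $6$-coloring contains $xy$, and it is $6$-critical by Vizing's Theorem. By Lemma \ref{fan}(a) it contains $yz$, and then also $zu_1$ and $zu_2$. But $u_i$ and $x$ both miss $\delta_i$ for $i=1,2$, contradicting Lemma \ref{broomlem}.
\end{proof}

\subsection{Rigid Sets and Clusters}

\begin{defi}
Let $H$ be a graph that has a $k$-coloring. A vertex is live in $(H,k)$ if its degree is less than $k$. A vertex set is rigid in $(H,k)$ if it is elementary under every $k$-coloring of $H$.
\end{defi}

If distinct vertices of a rigid set miss $\alpha$ and $\beta$ respectively, then they are $(\alpha,\beta)$-linked. Otherwise a swap at one of them would make them miss a common color.

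\begin{lem}\label{step}
Let $U$ be a rigid set of live vertices in $(H,k)$, and let $M$ be a color class of a $k$-coloring of $H$. Let $v_1s_1,\dots,v_ms_m$ be edges of $M$ such that $v_i\in U$, $s_i\notin U$ and $s_i$ is live. Then there is a color class $M'$ of a $k$-coloring of $H$, obtained from $M$ by removing at most one of these edges, such that $U\cup\{s_i: v_is_i\in M'\}$ is rigid in $(H-M',k-1)$.
\end{lem}

\begin{proof}
Let $\gamma$ be the color of $M$. Suppose that $M'=M$ fails. Then some $k$-coloring of $H$ with $\gamma$-class $M$ has a color $\alpha\neq\gamma$ missing at two vertices of $U\cup\{s_1,\dots,s_m\}$. We show that, without changing $M$, we can make some pair $v_i,s_i$ miss a common color.

The two vertices do not both lie in $U$. Suppose that they are $s_i$ and $s_j$, and choose a color $\beta$ missing at $v_i$; note that $\beta\neq\gamma$. If neither shares a missing color with $v_i$, then one of them is not $(\alpha,\beta)$-linked to $v_i$, and we swap there. So we may assume that some $s_i$ and some $u\in U$ both miss a color $\alpha\neq\gamma$. Suppose that $v_i$ and $s_i$ miss no common color, and let $\beta$ be missing at $v_i$. Then $u$ and $v_i$ are the ends of one $(\alpha,\beta)$-chain. After the $(\alpha,\beta)$-swap at $s_i$, both $v_i$ and $s_i$ miss $\beta$.

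Say $i=1$. Recolor $v_1s_1$ with the common missing color, so that $M'=M\setminus\{v_1s_1\}$ is the $\gamma$-class. If $U\cup\{s_2,\dots,s_m\}$ were not rigid in $(H-M',k-1)$, the same argument would remove a second edge $v_js_j$ from this class. Then $v_1$ and $v_j$ would both miss $\gamma$, although $U$ is rigid in $(H,k)$.
\end{proof}

When a color class is deleted, the vertices that missed only this color stop being live. The next lemma spreads such vertices out.

\begin{lem}\label{spread}
Let $G$ have sufficiently large maximum degree $\Delta$, and let $H$ be a spanning subgraph of $G$ that has a $k$-coloring. Then $H$ has a $k$-coloring in which all but at most $\Delta^{1/4}$ colors $\gamma$ have the following property: every vertex has at most $\Delta^{4/5}$ neighbors in $G$ whose only missing color is $\gamma$.
\end{lem}

\begin{proof}
Let $m_\gamma(v)$ count these neighbors of $v$. Given two colors $\alpha,\beta$, interchange them on each $(\alpha,\beta)$-chain independently with probability $1/2$. The new value of $m_\alpha(v)$ is a sum of at most $\Delta$ independent variables with values in $[0,2]$. Its mean is half of $m_\alpha(v)+m_\beta(v)$, and this total does not change. By Hoeffding's inequality, it differs from its mean by more than $\Delta^{2/3}$ with probability at most $2\exp(-\Delta^{1/3}/2)$. This event shares a chain with at most $2\Delta^2$ other such events. By the Lov\'asz Local Lemma \cite{AS}, we can avoid them all.

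Choose $r$ with $\Delta^{1/4}/2<2^r\leq\Delta^{1/4}$. Divide the colors into groups of size $2^r$, leaving fewer than $2^r$ over, and index each group by $\{0,1\}^r$. For $j=1,\dots,r$, apply the preceding step to each pair in a group that differs only in coordinate $j$. At the end, every grouped color satisfies $m_\gamma(v)\leq\Delta/2^r+r\Delta^{2/3}\leq\Delta^{4/5}$ for all $v$.
\end{proof}

With $\eta_0$ as in Lemma \ref{palette}, fix the constants
\[
\eta=\min\{\eta_0/2,10^{-4}\},\quad \theta=\frac{\eta}{200},\quad \varepsilon=\frac{\theta\eta}{9},\quad \ell=\lceil 8/\varepsilon\rceil,\quad \xi=\frac{\varepsilon}{11^{\ell+3}}.
\]
Until the end of Section \ref{outside}, $G$ is a $\Delta$-critical graph of order $n$, $W$ is its set of $\Delta$-vertices, and $\Delta$ is sufficiently large.

\begin{defi}
A cluster is a set $B\subseteq V(G)$ such that
\begin{itemize}
\item[(C1)] $|B|\leq(1+2\theta)\Delta$ and $\lambda(B)\leq\theta\Delta^2$;
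\item[(C2)] $|B\setminus W|\geq(1-\theta)\Delta$;
\item[(C3)] a vertex of $G$ lies in $B$ if and only if it has at least $(1-\eta)\Delta$ neighbors in $B$.
\end{itemize}
\end{defi}

\begin{lem}\label{clusters}
If $|W|\leq\xi n$, then $G$ has at least $\xi n/(2\Delta)$ pairwise disjoint clusters.
\end{lem}

\begin{proof}
Take a maximal family of disjoint clusters, and suppose that it covers at most $\xi n$ vertices. We find one more cluster. Let $A$ be the set of uncovered vertices outside $W$. Then $|A|\geq(1-2\xi)n$, and $\lambda(A)\leq3\xi\Delta n$ by Lemma \ref{avg}.

Choose $D\subseteq A$ to minimize $\lambda(D)-\varepsilon\Delta|D|$. Comparing $D$ with $A$ gives $\lambda(D)\leq3\xi\Delta n$ and $|D|\geq n/2$. Comparing $D$ with $D\setminus U$ gives
\begin{equation}\label{trim}
\lambda(U)\leq\varepsilon\Delta|U|+2e(U,D\setminus U)\qquad\text{for all }U\subseteq D.
\end{equation}
Let $D_0=D$, and let $D_{i+1}$ consist of the vertices of $D_i$ with at least $0.9\Delta$ neighbors in $D_i$. Then $|D_i\setminus D_{i+1}|\leq10\lambda(D_i)/\Delta$ and $\lambda(D_{i+1})\leq11\lambda(D_i)$. Hence $|D\setminus D_{\ell+1}|\leq3\cdot11^{\ell+1}\xi n<n/2$. In particular, $D_\ell$ contains an edge $xy$.

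Start with $(H,k)=(G-xy,\Delta)$ and $U=\{x,y\}$. The set $U$ is rigid, and all vertices of $D$ are live. We enlarge $U$ in rounds, keeping it a rigid set of live vertices; thus $|U|\leq\Delta$ throughout.

In each round, color $H$ by Lemma \ref{spread}. Call an edge of $G$ from $U$ to $D\setminus U$ \emph{usable} if it lies in $H$, its outer end is live, and its color has the property in that lemma. We select $m$ usable edges of one color, apply Lemma \ref{step}, replace $(H,k)$ by $(H-M',k-1)$, and add the new vertices to $U$. These vertices are covered by $M'$, so they remain live. By rigidity, $M'$ misses at most one old vertex of $U$, and we drop that vertex if it is no longer live. So $|U|$ grows by at least $m-2$.

In one round, each vertex loses at most one edge of $H$ and at most $\Delta^{4/5}+2$ live neighbors. During the first $O(\log\Delta)$ rounds, each vertex of $U$ therefore has only $o(\Delta)$ unusable edges to $D\setminus U$.

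While $|U|<\ell$, we maintain $U\subseteq D_{\ell-j}$ and $|U|\geq j+2$ after $j$ rounds. Each vertex of $U$ has at least $0.8\Delta$ usable edges to $D_{\ell-j-1}$, and we select $m\geq0.8|U|$ of these edges. In the first round $m=2$, and nothing is dropped because $x$ and $y$ each miss at least two colors. In the following rounds $m\geq3$. Hence $|U|$ increases each time.

Once $|U|\geq\ell$, we continue as long as $e(U,D\setminus U)>\varepsilon\Delta|U|$. We can then select $m\geq\varepsilon|U|/2$ edges, so $|U|$ grows by a factor of at least $1+\varepsilon/4$. The process thus stops within $O(\log\Delta)$ rounds. By \eqref{trim}, the final set satisfies $\lambda(U)\leq3\varepsilon\Delta|U|$. It follows that $(1-3\varepsilon)\Delta\leq|U|\leq\Delta$.

Delete from $U$ the vertices with fewer than $(1-\eta/2)\Delta$ neighbors in $U$. There are at most $6\varepsilon\Delta/\eta=2\theta\Delta/3$ of them. The remaining set has at least $(1-\theta)\Delta$ vertices, induces minimum degree at least $(1-\eta)\Delta$, and has $\lambda\leq\theta\Delta^2$. Now add, one at a time, any vertex with at least $(1-\eta)\Delta$ neighbors in the current set. Each addition lowers $\lambda$ by at least $\Delta/2$, so there are at most $2\theta\Delta$ additions. By (C3), no vertex of an earlier cluster is added. The result is a cluster disjoint from our family, a contradiction.
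\end{proof}

\subsection{Colorings Outside the Clusters}\label{outside}

Fix a family $\cB$ of disjoint clusters, and let $J$ be obtained from $G$ by deleting the edges inside them. From now on, all colorings are $\Delta$-colorings. For $B\in\cB$ and a coloring $\psi$, let $O_B(\psi)$ be the set of colors $\alpha$ such that $|B|$ minus the number of edges of $\partial B$ colored $\alpha$ is odd. We omit $\psi$ when it is clear. A coloring is \emph{admissible at $B$} if $|O_B|\leq\df(B)$.

Suppose that the edges inside $B$ are replaced by any multigraph on $B$, and that all edges meeting $B$ are colored. Each color of $O_B$ is then missing at a vertex of $B$. So if the deficiency of $B$ in the new multigraph is at most $\df(B)$, every coloring of that multigraph is admissible at $B$.

Conversely, suppose that $B$ has no inner edges and we are given a coloring. To \emph{fill} $B$, we pair up, for each color $\alpha$, as many as possible of the vertices of $B$ that miss $\alpha$, and join each pair by a new edge colored $\alpha$. Afterwards each color of $O_B$ is missing at exactly one vertex of $B$, and no other color is missing in $B$.

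The next lemma follows the parity and balancing approach of \cite{CFS}.

\begin{lem}\label{lift}
No coloring of $J$ is admissible at every cluster of $\cB$.
\end{lem}

\begin{proof}
Otherwise, fill all the clusters. We show that one filling at a time can be replaced by the original edges while the multigraph stays colorable. This gives a $\Delta$-coloring of $G$, a contradiction. So remove the filling of $B$; the current coloring is admissible at $B$.

We first describe a balancing step. Let $n_\alpha$ be the number of vertices of $B$ at which $\alpha$ is present. Suppose that $n_\alpha\geq n_\beta+3$. Then either some $(\alpha,\beta)$-chain ends in $B$ with an $\alpha$-edge at both ends, or two chains have one such end and their other end outside $B$. Swapping this chain, or these two, lowers $n_\alpha$ by two and raises $n_\beta$ by two. This decreases $\sum n_\alpha^2$ and preserves all parities. As $\sum n_\alpha\leq\lambda(B)$, we may repeat until $n_\alpha\leq\theta\Delta+2\leq2\theta\Delta$ for all $\alpha$.

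Attach $\Delta-d_G(v)$ pendant edges to each $v\in B$. By (C3), $v$ now has degree at most $\eta\Delta$. The number $p=\df(B)-|O_B|$ is nonnegative, and it is even because $|O_B|\equiv\Delta|B|-|\partial B|\equiv\df(B)\pmod 2$. If $p\leq2\eta\Delta$, set aside $p$ pendant edges at distinct vertices.

We place the colors of $O_B$ on distinct pendant edges that have not been set aside. There are at least $|O_B|$ such edges. Each accepts all but at most $\eta\Delta$ colors, and by (C2) each color is accepted by at least $(1-3\theta-2\eta)\Delta>\eta\Delta$ of them. So Hall's Theorem applies.

No vertex has more than half of the $p$ uncolored pendant edges. We can therefore split them into pairs attached at different vertices, and give each pair in turn a color missing at both vertices. Now every color is missing at an even number of vertices of $B$. Apply the balancing step again.

Any two vertices of $B$ have at least $(1-3\eta)\Delta$ common neighbors in $B$. Thus any two are joined by at least $(1-\eta)(1-3\eta)\Delta^2\geq|B|^2/4$ walks of length three in $G[B]$. Lemma \ref{palette}, with $\mathcal{P}(v)$ the set of colors missing at $v$, extends the coloring to $G[B]$. Finally, delete the pendant edges.
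\end{proof}

For $B\in\cB$, let $r_B$ be the largest number of edges of $\partial B$ at one vertex of $B$, and put
\[
s_B=\max\{0,\Delta-\df(B)\},\qquad d_B=3r_B+s_B.
\]
Then $r_B\leq\eta\Delta$, $s_B\leq\theta\Delta$ and $d_B\leq4\eta\Delta$. We next show that an edge leaving $B$ can be treated as an edge at a vertex of small degree.

\begin{lem}\label{source}
Let $B\in\cB$ and $g=xy\in\partial B$ with $x\in B$. By replacing the edges inside $B$, possibly using one new vertex, we can obtain from $G$ a multigraph $G_g$ of maximum degree at most $\Delta$ with the following properties. Here $J_g$ denotes $G_g$ without the edges inside the clusters of $\cB\setminus\{B\}$.
\begin{itemize}
\item[(a)] $G_g-g$ has a coloring with at most $d_B$ colors present at $x$.
\item[(b)] No coloring of $J_g$ is admissible at every cluster of $\cB\setminus\{B\}$. In particular, $G_g$ has no coloring.
\end{itemize}
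\end{lem}

\begin{proof}
Color $G-g$, delete the edges inside $B$, and let $O=O_B$. Then $|O|\leq\df(B)+1$. By Lemma \ref{lift}, part (b) holds if every coloring of $J_g$ is admissible at $B$.

\textbf{Case 1:} $|O|>\df(B)-2r_B$.

Fill $B$, leaving $x$ unpaired for each color of $O$ that it misses. Then $x$ misses at least $\df(B)-3r_B>0$ colors, which gives (a). With $g$ included, $B$ has deficiency $|O|-1\leq\df(B)$, which gives (b).

\textbf{Case 2:} $|O|\leq\df(B)-2r_B$.

Add a new vertex $x'$ and fill $B'=(B\setminus\{x\})\cup\{x'\}$. Now $x$ has degree at most $r_B$, which gives (a). Define $O_{B'}$ using the edges leaving $B'$. In any coloring, $O_B$ and $O_{B'}$ differ exactly in the colors present at $x$. So $B'$ has deficiency at most $|O|+r_B$ after filling, and every coloring of $J_g$ satisfies $|O_B|\leq|O|+2r_B\leq\df(B)$.
\end{proof}

Keep this notation, and assume that $y$ lies in no cluster of $\cB$; Claim \ref{c1} below shows that this always holds. Call the members of $\cB\setminus\{B\}$ \emph{foreign}. A coloring of $J_g-g$ is \emph{admissible} if it is admissible at every foreign cluster.

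Let $t$ lie in a foreign cluster $B'$. Under an admissible coloring, a color $\tau$ is \emph{free at $t$} if it is missing at $t$, and either $\tau\in O_{B'}$ or $|O_{B'}|\leq\df(B')-80$. We use two facts.
\begin{itemize}
\item[(F1)] All but at most $\eta\Delta+\theta\Delta+80\leq2\eta\Delta$ colors are free at $t$.
\item[(F2)] In each of some foreign clusters, choose one vertex and at most $40$ colors free at it. We can add colored edges inside the foreign clusters so that the chosen colors stay missing at the chosen vertices, and the resulting multigraph, with $g$ included, has no coloring.
\end{itemize}
For (F2), fill every foreign cluster $B'$, leaving the chosen vertex unpaired for the chosen colors. For a chosen color outside $O_{B'}$, also leave a second vertex unpaired. Then $B'$ has deficiency at most $\df(B')$, and Lemma \ref{source}(b) applies.

A foreign cluster $B'$ is \emph{open} for two colors if one of them lies in $O_{B'}$, or if $|O_{B'}|\leq\df(B')-2$. Otherwise it is \emph{closed}. If $\tau$ is free at a vertex of $B'$, then $B'$ is open for every pair containing $\tau$.

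\begin{lem}\label{exchange}
Let $\varphi$ be an admissible coloring of $J_g-g$, and let $\gamma\in\varphi(x)$ and $\tau\in\ph(x)$. There is a set $P$ of $(\gamma,\tau)$-chains, all paths, with the following properties.
\begin{itemize}
\item[(a)] The clusters open for $\gamma,\tau$ together contain at most one end of these paths, and each closed cluster contains at most two.
\item[(b)] Interchanging $\gamma$ and $\tau$ on all edges not on these paths gives an admissible coloring $\varphi'$ with the same colors missing at $x$.
\item[(c)] Every foreign cluster $B'$ has $|O_{B'}(\varphi')|\leq|O_{B'}(\varphi)|+2$. For all but at most one of them, $\tau\in O_{B'}(\varphi)$ implies $\gamma\in O_{B'}(\varphi')$.
\end{itemize}
\end{lem}

\begin{proof}
Form an auxiliary multigraph, with loops allowed, whose nodes are the foreign clusters and the remaining vertices of $J_g$. Each $(\gamma,\tau)$-chain that is a path gives an edge between the nodes containing its ends. The node $x$ has degree one. A closed cluster $B'$ has even degree, as neither color lies in $O_{B'}$. So the component of $x$ contains another node that is not a closed cluster. Let $P$ be a shortest path from $x$ to such a node. Its inner nodes are closed clusters, which gives (a).

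Swap the chains of $P$. This preserves $O_{B'}$ for each foreign cluster except possibly the last node of $P$. There both $\gamma$ and $\tau$ change their membership, and the coloring stays admissible because that cluster is open. Now interchange the names of the two colors everywhere. The result is $\varphi'$, and (b) and (c) follow.
\end{proof}

We call the passage from $\varphi$ to $\varphi'$ a \emph{$(\gamma,\tau)$-exchange}. If $\tau$ is free at $t$, then a $\gamma$-edge at $t$ is the last edge of a chain ending in an open cluster. Part (a) therefore gives a third fact.
\begin{itemize}
\item[(F3)] Among the vertices at which $\tau$ was free, at most one has $\gamma$ present after a $(\gamma,\tau)$-exchange.
\end{itemize}

\subsection{Proof of Theorem \ref{main}}

\mainthm*

\begin{proof}
Let $G$ be a $\Delta$-critical graph of order $n$ that is not overfull, and let $W$ be its set of $\Delta$-vertices. Lemma \ref{VAL} gives $|W|\geq2n/\Delta$. By choosing $c$ small, we may therefore assume that $\Delta$ exceeds any given absolute constant, and also that $|W|\leq\xi n$. Let $\cB$ be a family of at least $\xi n/(2\Delta)$ disjoint clusters, given by Lemma \ref{clusters}. From now on, a cluster means a member of $\cB$.

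For a vertex $y$, let $Z(y)$ be the set of its neighbors that lie in $W$ and in no cluster.

\begin{claim}\label{c1}
Let $B\in\cB$ and $xy\in\partial B$ with $x\in B$. Then $y$ lies in no cluster, it has at most $d_B$ neighbors in clusters other than $B$, and $|Z(y)|\geq\Delta-|N(y)\cap B|-2d_B$.
\end{claim}

\begin{proof}
Take the coloring $\varphi$ of $G_{xy}-xy$ from Lemma \ref{source}. Let $X$ be the set of vertices outside $B$ joined to $y$ by an edge with a color in $\ph(x)$. At most $d_B$ neighbors of $y$ lie outside $B\cup X$. By Lemma \ref{fan}(a), every color of $\ph(x)$ is present at $y$, so $|X|\geq\Delta-d_B-|N(y)\cap B|$. By the same lemma, the vertices of $X\setminus W$ miss distinct colors of $\varphi(x)$, so $|X\setminus W|\leq d_B$.

Thus $y$ has at most $2d_B\leq8\eta\Delta$ neighbors outside $B\cup W$. A vertex of another cluster has at least $(1-\eta-3\theta)\Delta$ such neighbors. Hence $y$ lies in no cluster.

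It remains to show that $X$ meets no cluster. The restriction of $\varphi$ to $J_{xy}-xy$ is admissible. If $t\in X$ lies in a cluster, then by (F1) some color of $\ph(x)$ is free at $t$. Now (F2) contradicts Lemma \ref{fan}(a).
\end{proof}

\begin{claim}\label{c2}
Each $B\in\cB$ has a set $E_B\subseteq\partial B$ with $|E_B|\geq d_B/8>0$ such that the outer end $y$ of every edge of $E_B$ satisfies $|Z(y)|\geq2d_B+\eta\Delta/2$.
\end{claim}

\begin{proof}
Color $G$ minus an edge inside $B$. The restriction to $J$ is admissible at all other clusters, so $|O_B|>\df(B)$ by Lemma \ref{lift}. If $B=V(G)$, this means that $n$ is odd and $\df(V(G))<\Delta$, so $G$ is overfull. Hence $B\neq V(G)$, and $r_B\geq1$ because $G$ is connected.

If $|B|$ is even, every color of $O_B$ appears on $\partial B$, so $|\partial B|>\df(B)\geq s_B$. If $|B|$ is odd, then $\lambda(B)\geq\Delta$ because $G[B]$ has a $\Delta$-coloring. In both cases $|\partial B|\geq\max\{r_B,s_B\}\geq d_B/4$.

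If $r_B\leq4\theta\Delta$, take $E_B=\partial B$. Here $d_B\leq13\theta\Delta$, and (C3) and Claim \ref{c1} give $|Z(y)|\geq\eta\Delta-2d_B$, which suffices.

Otherwise, take a vertex of $B$ incident with $r_B$ edges of $\partial B$. By (C1), at most $2\theta\Delta<r_B/2$ vertices outside $B$ have $\Delta/2$ or more neighbors in $B$. Let $E_B$ consist of those of the $r_B$ edges that avoid these vertices. Then $|E_B|\geq r_B/2\geq d_B/8$ and $|Z(y)|\geq\Delta/2-2d_B$, which again suffices.
\end{proof}

Call the edges of the sets $E_B$ \emph{chosen}, and give each edge of $E_B$ the weight $1/|E_B|\leq8/d_B$. Every cluster has total weight $1$. The chosen edges with a common outer end have total weight at most $9$. Indeed, among their clusters take $B$ with $d_B$ smallest. By Claim \ref{c1}, the other clusters contribute at most $d_B$ edges, each of weight at most $8/d_B$.

Order the chosen edges so that $d_B$ is nondecreasing, and put $L=10^6/\eta$. A chosen edge with outer end $y$ \emph{sees} the vertices of $Z(y)$. A vertex $z$ seen by $g$ is \emph{crowded for $g$} if the edges later than $g$ that see $z$ have total weight at least $L$.

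\begin{claim}\label{c3}
For each chosen edge $g$, fewer than half of the vertices it sees are crowded for $g$.
\end{claim}

\begin{proof}
Suppose that this fails for $g=xy\in E_B$, where $x\in B$, and write $d=d_B$. By Claim \ref{c2}, there is a set $Z$ of $d+\lceil\eta\Delta/4\rceil\leq5\eta\Delta$ vertices crowded for $g$. Let $K$ be the set of colors missing at $x$ in the coloring from Lemma \ref{source}. Call the other colors, at most $d$ in number, \emph{exceptional}. We consider admissible colorings $\varphi$ of $J_g-g$ with $\ph(x)=K$.

A \emph{branch} is a path $yzut$ such that $z\in Z$, $t$ lies in a foreign cluster, and $ut$ is a chosen edge later than $g$ that sees $z$. It is \emph{good} if its three edges have colors in $K$. Two branches \emph{conflict} if they have the same $z$ and also have the same $u$ or end in the same cluster. Choose $\varphi$ and a set $\cM$ of pairwise nonconflicting good branches with $|\cM|$ as large as possible.

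At most $20$ members of $\cM$ have the same $z$. Otherwise take $21$ of them. By (F1), there are $40$ colors of $K$ that are free at all their ends $t$ and appear on none of their edges. Then (F2) contradicts Lemma \ref{fork}.

Let $m_\delta$ be the number of members of $\cM$ with an edge colored $\delta$. Then $\sum_\delta m_\delta\leq60|Z|\leq0.03\Delta$. Call a color \emph{spare} if it lies in $K$ and has $m_\delta=0$. At least $0.9\Delta$ colors are spare. An exchange of an exceptional color with a spare color leaves the members of $\cM$ unchanged.

Call a branch $yzut$ \emph{available} if $\varphi(yz)\in K$ and it neither belongs to $\cM$ nor conflicts with a member of $\cM$. No available branch is good. At least $\eta\Delta/4$ vertices $z\in Z$ have $\varphi(yz)\in K$. For each of them, we must avoid at most $21$ clusters, including $B$, and at most $21$ outer ends, including $y$. This leaves later edges of total weight at least $L-210$, each of weight at most $8/d$. So the number of available branches is at least
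\[
\frac{\eta\Delta}{4}\cdot\frac{(L-210)d}{8}\geq10^4d\Delta.
\]

First consider the available branches with $\varphi(zu)\in K$. Their last edges have exceptional colors. Suppose that two of them have different last edges of the same color $\delta$. Choose a spare color $\tau$ that is free at both ends and appears on neither branch. By (F3), a $(\delta,\tau)$-exchange makes one of them good, contrary to the choice of $\cM$. So these branches have at most $d$ different last edges, and there are at most $d|Z|\leq d\Delta$ of them.

Hence some exceptional color $\gamma$ is on the middle edge of at least $9999\Delta$ available branches. As $\sum_\delta(m_\delta+1)\leq2\Delta$, some color $\delta$ is on the last edge of $N\geq1000(m_\delta+1)$ of these. Call them \emph{candidates}. Since the coloring is proper, their vertices $z$ are distinct, and so are their ends $t$. In particular, no two candidates conflict.

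We make up to four exchanges, discarding candidates as we go. In Steps 1, 2 and 4, we choose a spare color $\tau\neq\delta$ that is currently free at the ends of at least half of the remaining candidates, and discard the others. Such a color exists by (F1) and averaging. In each exchange we also discard the candidate, if any, whose edge $yz$ has one of the two exchanged colors.

\textbf{Step 1.} If $\delta$ is exceptional, make a $(\delta,\tau)$-exchange. By (F3), all but at most one of the last edges receive $\tau$. Discard the exception and rename $\tau$ as $\delta$. In either case we now have $\delta\in K$, and the value of $m_\delta$ is unchanged.

\textbf{Step 2.} Make a $(\gamma,\tau)$-exchange. If the middle edge of a candidate received $\tau$, we could add that candidate to $\cM$. So all middle edges keep the color $\gamma$. By (F3), after discarding at most one candidate, all ends $t$ miss $\gamma$. By Lemma \ref{exchange}(c), all but at most one of their clusters are now open for $\gamma,\delta$.

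\textbf{Step 3.} Make a $(\gamma,\delta)$-exchange. For each candidate, $zut$ is the final segment of a chain ending at $t$. By Lemma \ref{exchange}(a), at most three of these segments lie on chains of $P$; discard those candidates. Every remaining candidate now has $zu$ colored $\delta$ and $ut$ colored $\gamma$. Remove from $\cM$ the $m_\delta$ members that had an edge colored $\delta$.

\textbf{Step 4.} Make a $(\gamma,\tau)$-exchange. By (F3), all but at most one of the remaining candidates become good.

Each of Steps 1, 2 and 4 takes $N'$ candidates to at least $N'/2-2$, and Step 3 loses at most four. So at least $N/8-6>m_\delta$ candidates end up good. Together with the remaining members of $\cM$, they form a larger set of pairwise nonconflicting good branches, a contradiction.
\end{proof}

For a fixed $z\in W$, the chosen edges that see $z$ and for which $z$ is not crowded have total weight less than $L+1$. By Claims \ref{c2} and \ref{c3}, each chosen edge sees at least $\eta\Delta/4$ vertices that are not crowded for it. The chosen edges have total weight $|\cB|$. Counting these pairs by weight gives
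\[
(L+1)|W|\geq\frac{\eta\Delta}{4}\,|\cB|\geq\frac{\eta\xi}{8}\,n.
\]
Since $\eta$, $\xi$ and $L$ are absolute constants, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{hall}}

\hallthm*

\begin{proof}
Take $C=1/c$, with $c$ as in Theorem \ref{main}. An overfull subgraph of maximum degree $\Delta$ has no $\Delta$-coloring, which gives one direction.

Conversely, let $G$ be class 2, and let $H$ be a minimal subgraph with no $\Delta$-coloring. By Vizing's Theorem, $H$ has maximum degree $\Delta$ and is $\Delta$-critical. Let $S$ be the set of $\Delta$-vertices of $H$. These are $\Delta$-vertices of $G$, and $H$ contains all edges of $G$ incident with them. Therefore $|V(H)|\geq|N[S]|>|S|/c$. By Theorem \ref{main}, $H$ is overfull.
\end{proof}

\end{document}
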